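\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Associativity relations for arbitrary \boldmath $\mathbb{P}^2$-stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{algorithm}[equation]{Algorithm}

\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
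\DeclareMathOperator{\End}{End}

\begin{document}

\begin{abstract}
Let $\fX$ be a smooth proper Deligne-Mumford stack with trivial generic stabilizer and coarse moduli space $\bP^2$. We prove that the associativity relations determine all genus $0$ Gromov-Witten invariants of $\fX$ from those of degree $0$, the number of lines through two points, and at most one more number for each singular rational component of the branch curve. The stabilizers are arbitrary. For a sextic with ten nodes the extra number cannot be omitted. For root stacks of $\bP^n$ along simple normal crossing divisors, we give an explicit recursion which computes all ambient genus $0$ invariants from the line through two points.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that associativity determines the positive degree genus $0$ Gromov-Witten invariants of every $\bP^2$-stack from very few numbers, and usually from one. By a \emph{$\bP^n$-stack} we mean a smooth proper Deligne-Mumford stack $\fX$ with trivial generic stabilizer and coarse moduli space $\bP^n$. For $\bP^n$ itself, the line through two points determines everything \cite{KM}. Cadman \cite{Ca} treated the square root stack of $\bP^2$ along a smooth curve. He computed its invariants of algebraic classes from the degree $0$ three-point invariants, two invariants of degree $1$, and some vanishing statements, and he asked whether stacks admit a reconstruction theorem.

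Let $D=D_1+\cdots+D_k$ be the branch divisor of $\fX\to\bP^n$, let $\delta_i$ be the degree of $D_i$, and let $r_i$ be the order of the generic stabilizer along $D_i$. Write $h$ for the hyperplane class and $x_i$ for the unit class of the twisted sector of age $1/r_i$ over $D_i$. The \emph{line invariant} of $\fX$ is
$$I_1(h^n,h^n,x_1^{\times\delta_1},\ldots,x_k^{\times\delta_k})=\delta_1!\cdots\delta_k!,$$
where $x^{\times m}$ stands for $m$ insertions of $x$. It counts the line through two points, with its intersections with each $D_i$ ordered.

Our main result is Theorem \ref{main}. \emph{Let $\fX$ be any $\bP^2$-stack, and let $s$ be the number of $D_i$ which are singular rational curves. Then associativity and the unit, divisor and dimension axioms determine all genus $0$ invariants of $\fX$ from the degree $0$ invariants, the line invariant, and at most $s$ further invariants.} Odd cohomology classes are included, and there is no hypothesis of positivity or semisimplicity. The stabilizers need not be abelian. For example, $D$ can be any curve with simple singularities, with all $r_i=2$. One invariant of positive degree suffices whenever the $D_i$ are smooth, however they meet, and also whenever they are irrational.

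One might expect the line invariant to suffice in every case. This is false. When $D$ is an irreducible sextic with ten nodes and $r_1=2$, we construct a one-parameter family of solutions which agree with the Gromov-Witten potential in degrees less than $6$ (Theorem \ref{sextic}). Exactly two invariants are needed there, so the bound $1+s$ is attained.

In higher dimensions we treat root stacks of $\bP^n$ along simple normal crossing divisors, for all $\delta_i$ and $r_i$. The line invariant determines all invariants of the subring generated by the $x_i$, through one explicit matrix recursion (Theorem \ref{ambient} and Algorithm \ref{algorithm}). If $D$ is smooth, the only degree $0$ input is the Chen-Ruan ring. So Cadman's theorem holds for every $n$ and every order of the root, with one of his two degree $1$ invariants. If $D$ is smooth of degree at least $4$, or is a smooth cubic of dimension at least $4$, then the line invariant and the degree $0$ invariants also determine the invariants with primitive insertions (Theorem \ref{primitive}).

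The closest earlier results are those of Ishibashi, Shiraishi and Takahashi \cite{IST} and Shiraishi \cite{Sh}, who proved uniqueness theorems of this kind for orbifold projective lines. Rose \cite{Ro} reconstructs from the three-point invariants when a convergent small quantum ring is generated by untwisted divisors. Associativity was applied to high roots of a smooth plane cubic in \cite{CC}. By other methods, Tseng and You \cite{TY1} showed that the theory of a root stack along a smooth divisor is determined by those of the variety and the divisor, and there are mirror theorems for root stacks along smooth and simple normal crossing divisors with nef components \cite{FTY,TY2}. These last results do not say whether associativity determines the invariants, and they do not apply to general $\bP^2$-stacks.

Two questions remain open. For a general $\bP^2$-stack we take the degree $0$ invariants, which are Hurwitz-Hodge integrals, as given, and we do not show that finitely many of them determine the rest. We also do not decide exactly which singular rational components need an extra number.

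Section \ref{sec:assoc} reduces the problem to a linear system in each degree, and section \ref{sec:low} computes the few invariants that we need. Section \ref{sec:main} proves the main theorem. A solution of the linear system turns out to be governed by one function for each $D_i$. Odd classes kill this function when $D_i$ is irrational, and it would have a pole when $D_i$ is a line or a conic. Section \ref{sec:sextic} treats the sextic, and section \ref{sec:rec} gives the recursion.
\smallskip

\noindent{\bf Notation and conventions}

We work over $\bC$ and assume $n\ge2$ and $k\ge1$. There is a closed set $\Sigma\subset\bP^n$ of codimension at least $2$, containing the singular locus of $D$, outside which $\fX$ is the root stack of the $D_i$. For $0<j<r_i$, the unit class of the sector of age $j/r_i$ over $D_i$ is $x_i^j$. Genus $0$ invariants of degree $d$ are written $I_d(\cdots)$ and normalized as in \cite{Ca}. Their basic properties are proved in \cite{AGV}. Potentials are even functions of supercommuting variables. In multilinear identities we multiply odd classes by auxiliary odd constants, so that no signs appear.

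\section{The associativity relations}
\label{sec:assoc}

\subsection{Preliminaries}

Let $H$ be the complex cohomology of the inertia stack of $\fX$, graded by half the cohomological degree plus the age. It has the nondegenerate pairing $(u,v)=I_0(\one,u,v)$. Fix a homogeneous basis $T_a$ containing $\one$, $h$ and the $x_i$, with coordinates $y_a$. We write $t_i$ for the coordinate of $x_i$, and call the span of the $x_i$ the \emph{slice}.

A vector is an element of $H$ with functions as coefficients. We write $f_u$, $f_{u,v}$, and so on, for the tensors of partial derivatives of $f$ evaluated on vectors. The coefficients of the vectors are not differentiated. Let
$$E=\sum_a(1-\deg T_a)y_a\frac{\partial}{\partial y_a}+\kappa\,\partial_h,\qquad \kappa=n+1-\sum_i\delta_i\Bigl(1-\frac1{r_i}\Bigr).$$
A function $f$ \emph{has degree} $m$ if $Ef=mf$.

The quantum potential is $\Phi=\sum_dq^d\Phi_d$, where $\Phi_d=\sum_m I_d(y^{\times m})/m!$ and $y=\sum y_aT_a$. The big quantum product $\star$, given by $(u\star v,w)=\Phi_{u,v,w}$, is associative. For $d>0$, the unit, divisor and dimension axioms say that $f=\Phi_d$ satisfies
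\begin{equation}\label{axioms}
f_{\one}=0,\qquad f_h=d\,f,\qquad Ef=(3-n)f.
\end{equation}

\begin{definition}
A \emph{solution} is a series $\Phi'=\Phi_0+\sum_{d>0}q^d\Phi'_d$ which defines an associative product, and in which each $\Phi'_d$ is a power series satisfying (\ref{axioms}). Its \emph{invariants} are the derivatives of the $\Phi'_d$ at the origin.
\end{definition}

Rescaling $q$ takes solutions to solutions, so at least one invariant is always needed to single out $\Phi$.

\subsection{Linearization}

Let $*$ be the product defined by $\Phi_0$. It depends on $y$, and at the origin it is the Chen-Ruan product. By the divisor axiom, $h*u$ is the cup product $hu$. Hence
$$K=\ker h\qquad\mbox{and}\qquad\fm_0=\ker h^n$$
are ideals for $*$, and $H=\bC\one\oplus\fm_0$.

Let $S_d$ be the space of power series $f$ which satisfy (\ref{axioms}) and
\begin{equation}\label{lin}
f_{u*v,w,w'}+f_{u,v,w*w'}=f_{u*w,v,w'}+f_{u,w,v*w'}
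\end{equation}
for all vectors. If two solutions agree modulo $q^d$, the difference of their coefficients of $q^d$ lies in $S_d$. Likewise $g:=\Phi_1$ lies in $S_1$. Let $S'_1\subset S_1$ consist of the elements whose line invariant is zero, and let $S'_d=S_d$ for $d>1$.

\begin{lemma}\label{count}
If $\sum_d\dim S'_d\le s$, there are at most $s$ invariants such that $\Phi$ is the only solution with the correct values of these and of the line invariant.
\end{lemma}

\begin{proof}
For each $d$, choose derivatives at the origin which form a basis of the dual of $S'_d$. Then use induction on $d$.
\end{proof}

Taking $w'=h$ in (\ref{lin}) shows that $f_{hu,v,w}+d\,f_{u,v*w}$ is symmetric in $u,v,w$. We use three cases of this symmetry:
\begin{gather}
d\,f_{v,u*w}=d\,f_{u*v,w}=f_{hu,v,w}+d\,f_{u,v*w}\qquad(v,w\in K),\label{eqK}\\
f_{h^n,hu,v}=d\,f_{h^n,u*v}\qquad(v\in\fm_0),\label{eqP}\\
f_{h^2,u,v}+d^2f_{u*v}=d\,f_{hu,v}+d\,f_{u,hv}.\label{eqH}
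\end{gather}

\section{Some invariants of degree 0 and 1}
\label{sec:low}

\subsection{Degree 1 invariants}

Suppose that the image of a degree $1$ twisted stable map is a line which meets $D_i$ transversely at a point $o\notin\Sigma$. Then \emph{the ages of the markings which map to $o$ add up to $1/r_i$ modulo $\bZ$.} Indeed, the noncontracted component has a twisted point of age $1/r_i$ over $o$. This point is either a marking or a node joining a contracted tree, and on such a tree the product of the monodromies is trivial.

\begin{lemma}\label{lines}
The function $Q:=g_{h^n,h^n}$ has degree $n+1$, and its restriction to the slice is $\prod t_i^{\delta_i}$.
\end{lemma}

\begin{proof}
The degree is given by (\ref{axioms}). The line through two general points is transverse to $D$ and misses $\Sigma$. So $I_1(h^n,h^n,x_1^{\times m_1},\ldots,x_k^{\times m_k})$ vanishes unless $m_i\ge\delta_i$ for all $i$, and homogeneity then forces $m_i=\delta_i$. In that case distinct markings have distinct images, so no component is contracted. As in \cite[\S4.3]{Ca}, near these maps the moduli stack is the \'etale cover of the space of two-pointed lines obtained by ordering the intersections with each $D_i$. It is smooth of the expected dimension, and the invariant is $\prod\delta_i!$.
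\end{proof}

\begin{lemma}\label{conic}
Let $n=2$, let $D_i$ be a conic, and let $\sigma$ be $h^2$ or $hx_i^j$ with $j\ge2$. A degree $1$ invariant vanishes if its insertions are $\sigma$, one or two even classes from $K$, and any number of classes $x_l$ with $l\ne i$.
\end{lemma}

\begin{proof}
The even part of $K$ is spanned by the point classes of the sectors. Fix points representing the insertions from $K$, and let $o'\in\bP^2$ be the image of one of them. Then represent $\sigma$, up to a scalar, by a general point $o$ of $\bP^2$ or of $D_i$. The image of a map meeting these conditions is the line $oo'$. If $\sigma=h^2$, this line meets $D_i$ transversely at a general point, to which no marking can map. Otherwise it meets $D_i$ transversely at $o$, and the only marking there has age $j/r_i$. Both cases are impossible.
\end{proof}

\subsection{Degree 0 invariants}

Suppose first that $D$ has simple normal crossings and $\fX$ is its root stack. Then $H$ is spanned by classes $\gamma x^{\vec a}$, where $0\le a_i<r_i$ and $\gamma\in H^*(\bigcap_{a_i>0}D_i)$. If $a_i<r_i-1$, Chen-Ruan multiplication by $x_i$ raises $a_i$ by one and restricts $\gamma$. If $a_i=r_i-1$, it resets $a_i$ to $0$ and replaces $\gamma$ by $1/r_i$ times its pushforward. In particular $r_ix_i^{r_i}=\delta_ih$. Let $\Pi_i$ be the operator which changes $a_i$ to $1$ when $a_i=r_i-1$, and which is zero on the other sectors.

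\begin{lemma}\label{deg0}
On the slice, $x_i*u=x_iu-(t_i/r_i)\Pi_iu$.
\end{lemma}

\begin{proof}
Consider $I_0(u,v,x_1^{\times m_1},\ldots,x_k^{\times m_k})$, where $m=\sum m_i\ge2$ and $u,v$ lie in the sectors $\vec a,\vec b$. Let $L$ be the set of $i$ with $a_i+b_i+m_i>0$. When the moduli stack is nonempty, it is smooth and has degree $1/\prod_{i\in L}r_i$ over $\bigl(\bigcap_{i\in L}D_i\bigr)\times\overline{M}_{0,m+2}$. The obstruction bundle has one summand for each normal direction $i\in L$, of rank $\rho_i=(a_i+b_i+m_i)/r_i-1$ by Riemann-Roch. The invariant vanishes unless $\sum\rho_i\ge m-1$.

Now $\rho_i\le1+(m_i-2)/r_i$. So $\rho_i=0$ for $m_i\le1$, $\rho_i\le1$ for $m_i=2$, and $\rho_i\le m_i-2$ for $m_i\ge3$. The only possibility is that $m=m_i=2$ and $a_i=b_i=r_i-1$ for one $i$. The invariant is then $(\Pi_iu,v)$ times the degree over $\overline{M}_{0,4}$ of the obstruction line bundle, and this degree depends only on $r_i$. Thus
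\begin{equation}\label{withc}
x_i*u=x_iu-c\,(t_i/r_i)\Pi_iu
\end{equation}
for a constant $c=c(r_i)$.

Following \cite[\S5.5]{Ca}, we find $c$ from associativity in degree $1$. Take $D$ smooth and drop the index $i$. Equation (\ref{eqK}) gives $g_{h^n,\,x*h^{n-1}x^{r-1}}=0$, which says that $\delta Q=c\,t\,g_{h^n,h^{n-1}x}$ on the slice. By (\ref{eqP}) the right side is $c\,t\,\partial_tQ$. Since $Q=t^\delta$ there, $c=1$.
\end{proof}

Now let $\fX$ be any $\bP^2$-stack. The coarse spaces of its twisted sectors are $r_i-1$ copies of the normalization $\widetilde D_i$ for each $i$, together with finitely many points over $\Sigma$. Let $W_i$ be the span of $h^2$ and the $hx_i^j$.

\begin{cor}\label{local}
\begin{enumerate}
\item $W_i$ is an ideal for $*$, and $x_l*W_i=0$ for $l\ne i$.
\item On the slice, $x_i*hx_i^j=hx_i^{j+1}$ for $j<r_i-1$, and
$$r_i\,x_i*hx_i^{r_i-1}=\delta_ih^2-t_ihx_i.$$
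\item If $\gamma,\gamma'\in H^1(\widetilde D_i)$, then $\delta_i\,\gamma x_i^j*\gamma'x_i^l=\bigl(\int\gamma\gamma'\bigr)\,hx_i^j*x_i^l$. Odd classes over different components have product zero.
\end{enumerate}
\end{cor}

\begin{proof}
In degree $0$ all markings have the same image in $\bP^2$. The class $hx_i^j$ is $\delta_i$ times a point class, so an invariant containing it can be computed over a general point of $D_i$. It vanishes if another insertion can be represented away from that point, and otherwise it is the same as for a root stack. This gives (1) and (2). For (3), represent the odd classes by transverse $1$-cycles avoiding $\Sigma$. An invariant containing both is then a signed sum over their intersection points.
\end{proof}

\section{Reconstruction for \boldmath $\bP^2$-stacks}
\label{sec:main}

\subsection{The degree 0 algebra}

In this section $\fX$ is any $\bP^2$-stack. Until section \ref{subsec:odd} we set the odd coordinates to zero and use only even classes. Let $\sO$ be the ring of power series in the even coordinates, and let $\Omega$ be an algebraic closure of its fraction field. The partial derivatives extend to $\Omega$, and their common kernel is $\bC$. Over $\Omega$, the Frobenius algebra $(H,*)$ is a product of local algebras. Each has a one-dimensional socle, which lies in all of its nonzero ideals.

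Let $W=\sum W_i$. Then
$$W=K\cap hH=h\fm_0,\qquad W*K=0,\qquad K^\perp=hH.$$
Let $\pi_i(X)\in\sO[X]$ be the characteristic polynomial of $x_i*$ on $W_i$. It is divisible by $X$, and on the slice it equals $X(X^{r_i-1}+t_i/r_i)$. Hence its roots are distinct and $\pi_i/X$ is irreducible. So over $\Omega$ the ideal $W_i$ has a basis of common eigenvectors for $H$, namely $\sigma_0=h^2$ and vectors $\sigma_\alpha$ indexed by a set $\Lambda_i$ of size $r_i-1$. The Galois group permutes $\Lambda_i$ transitively. Write
$$u*\sigma_\alpha=\chi_\alpha(u)\sigma_\alpha,\qquad\fm_\alpha=\ker\chi_\alpha.$$
Since $\chi_\alpha(x_i)\ne0$ exactly when $\alpha\in\Lambda_i$, the characters $\chi_\alpha$ are all distinct. They all vanish on $h$.

The formula $\langle hu,hv\rangle=(hu,v)$, for $u,v\in\fm_0$, defines a constant symmetric form on $W$ whose radical is spanned by $h^2$. Multiplication operators are self-adjoint for it, so the $\sigma_\alpha$ are orthogonal. We normalize $\langle\sigma_\alpha,\sigma_\alpha\rangle=1$ for $\alpha\ne0$. Then for every $\alpha$, a derivative of $\sigma_\alpha$ is a combination of the $\sigma_\beta$ with $\beta\ne\alpha$.

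\begin{definition}
For $d>0$, an element $G\in\Omega$ has \emph{type} $(\alpha,d)$ if $G_h=d\,G$ and $u\mapsto G_u$ is a derivation at $\chi_\alpha$. The last condition means that $G_u=0$ for $u=\one$ and for $u\in\fm_\alpha^2$.
\end{definition}

\begin{lemma}\label{type}
Let $G$ and $G'$ be nonzero, of types $(\alpha,d)$ and $(\alpha,d')$ and of degrees $m$ and $m'$. Then $md'=m'd$. If $d=d'$, then $G/G'\in\bC$.
\end{lemma}

\begin{proof}
We show that $h$ spans $\fm_\alpha/\fm_\alpha^2$. It follows that $d'G_u/G=d\,G'_u/G'$ for every $u$, which gives both claims. Let $B_\alpha$ be the local factor of $H$ at $\chi_\alpha$. Its socle is spanned by $\sigma_\alpha$.

Suppose $\alpha=0$. For $u\in\fm_0$ and $v\in K$, equation (\ref{eqK}) gives $g_{h^2,u*v}=0$. Since $g_{h^2,h^2}\ne0$, the ideal $\fm_0*K$ does not contain $h^2$, and so it meets $B_0$ trivially. Thus $K\cap B_0$ is the socle. Multiplication by $h$ on $B_0$ therefore has a one-dimensional cokernel, and $h$ generates the maximal ideal.

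Suppose $\alpha\ne0$. Then $B_\alpha\subset\fm_0$, so $hB_\alpha=W\cap B_\alpha$ is the socle. If the square of the maximal ideal of $B_\alpha$ were nonzero, it would contain $hB_\alpha$. We would then have $h\in\fm_\alpha^2$ and $G=0$. So the maximal ideal is the socle $hB_\alpha$.
\end{proof}

\subsection{Two point insertions}

For $f\in S_d$, let $G_\alpha=f_{\sigma_\alpha,\sigma_\alpha}$.

\begin{lemma}\label{hessian}
\begin{enumerate}
\item $f_{\sigma_\alpha,\sigma_\beta}=0$ for $\alpha\ne\beta$, and $G_\alpha$ has type $(\alpha,d)$. In particular, $Q$ has type $(0,1)$.
\item If $f\in S'_d$, then $G_0=0$. Moreover the $G_\alpha$ with $\alpha\in\Lambda_i$ are Galois conjugate, they have degree $2$, and their product lies in $\sO$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation (\ref{eqK}) gives $(\chi_\alpha(u)-\chi_\beta(u))f_{\sigma_\alpha,\sigma_\beta}=0$, so the Hessian of $f$ is diagonal on $W$. By our normalization it follows that $(G_\alpha)_u=f_{u,\sigma_\alpha,\sigma_\alpha}$. Since $\sigma_\alpha*\sigma_\alpha=0$, equation (\ref{lin}) with $w=w'=\sigma_\alpha$ says that this is a derivation at $\chi_\alpha$. This proves (1).

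Both $G_0$ and $Q$ have degree $3$. By Lemma \ref{type}, $G_0$ vanishes for $d>1$ and is a constant multiple of $Q$ for $d=1$. So $G_0=0$ for $f\in S'_d$. The Hessian then descends to $W_i/\bC h^2$, where it equals $\langle\mathsf G\,\cdot,\cdot\rangle$ for a matrix $\mathsf G$ over $\sO$. This matrix has eigenvectors $\sigma_\alpha$ and eigenvalues $G_\alpha$, for $\alpha\in\Lambda_i$. Hence the $G_\alpha$ are conjugate and their product is $\det\mathsf G$. Finally, $f_{hx_i^j,hx_i^l}$ has degree $1+(j+l)/r_i$, so $E\mathsf G+[\deg,\mathsf G]=2\mathsf G$. The diagonal entries of this equation in the eigenbasis read $EG_\alpha=2G_\alpha$.
\end{proof}

\begin{prop}\label{even}
If $f\in S_d$ and all $G_\alpha$ vanish, then $f$ vanishes when the odd coordinates are zero.
\end{prop}

\begin{proof}
The Hessian of $f$ is identically zero on $W\times W$. Let $u,v\in\fm_0$ and $\sigma\in W$. Then $f_{hu,v,\sigma}=0$ because $hu\in W$, so the symmetry stated before (\ref{eqK}) gives
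$$f_{u,v*\sigma}=f_{\sigma,u*v}.$$
Taking $u=h$ gives $d\,f_{v*\sigma}=f_{\sigma,hv}=0$. Hence $f_{\sigma_\alpha}=0$ for $\alpha\ne0$. Taking $\sigma=h^2$ shows that $f_{h^2}$ has type $(0,d)$. Its degree is $2\ne3d$, so it vanishes by comparison with $Q$ in Lemma \ref{type}. Thus $f_\sigma=0$ for all $\sigma\in W$. Now (\ref{eqH}) shows that $f$ has type $(0,d)$. Its degree is $1\ne3d$, so $f=0$.
\end{proof}

\subsection{Lines and conics}

Suppose that $D_i$ is a line or a conic, and write $x,t,r,\delta,\pi$ for $x_i,t_i,r_i,\delta_i,\pi_i$. Let $\bF$ be the fraction field of $\bC[[t_l:l\ne i]]$. Let $y'$ denote the coordinates other than $t_1,\ldots,t_k$, and let $\widehat\sO=\bF[[t,y']]\supset\sO$. Over this complete local ring, $H$ is a product of local algebras. Let $B$ be the factor at $\chi_0$, and let $\bar B$ be its fiber at the closed point $t=y'=0$. The next lemma says that the sectors over $\Sigma$ add nothing to $B$.

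\begin{lemma}\label{monogenic}
$B$ contains $W_i$, and $\bar B=\bF[x]/(x^{2r+1})$.
\end{lemma}

\begin{proof}
We work at the closed point. By Corollary \ref{local}, $x$ acts on $W_i$ as a single nilpotent Jordan block. So $W_i$ lies in one local factor, which is $\bar B$ because $h^2\in W_i$. Nakayama's lemma then gives $W_i\subset B$. For $l\ne i$, the class $x_l$ acts invertibly on $W_l/\bF h^2$ and nilpotently on $\bar B$. Hence $W\cap\bar B=W_i$.

We claim that $K\cap\bar B=W_i$. If not, choose $w\in K\cap\bar B$ with $w\notin W_i$ and $\fm_0*w\subset W_i$. Since $w\notin hH=K^\perp$, the ideal $K*w$ of $\bar B$ is nonzero. So $v*w=h^2$ for some $v\in K$, and (\ref{eqK}) gives
\begin{equation}\label{contra}
g_{u,h^2}=g_{v,u*w}-g_{hu,v,w}
\end{equation}
for every $u$. On the other hand, (\ref{eqP}) gives $g_{hx,h^2}=\partial_tQ$ and $g_{x*x,h^2}=\partial_t^2Q$.

If $\delta=1$, take $u=hx$. The left side of (\ref{contra}) is nonzero by Lemma \ref{lines}, whereas $hu=u*w=0$. If $\delta=2$, take $u=x*x$. The left side is again nonzero. Both $hu$ and $u*w$ lie in $x*W_i$, which at $t=0$ is spanned by $h^2$ and the $hx^j$ with $j\ge2$. So the right side vanishes by Lemma \ref{conic}. These contradictions prove the claim.

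The kernel of $h$ on $\bar B$ and its kernel on $h\bar B$ are now both $W_i$, and $h^2\bar B$ is a line. So $\dim\bar B=2r+1$. By Corollary \ref{local}, $x^{*r}-(\delta/r)h$ lies in $K$, and so its component in $\bar B$ lies in $W$. Therefore $x^{*2r}=(\delta/r)^2h^2\ne0$ in $\bar B$. As $x$ is nilpotent in $\bar B$, the lemma follows.
\end{proof}

\begin{prop}\label{smoothrational}
If $D_i$ is a line or a conic and $f\in S'_d$, then $G_\alpha=0$ for $\alpha\in\Lambda_i$.
\end{prop}

\begin{proof}
By Lemma \ref{monogenic} and Nakayama's lemma, $h=\eta(x)$ in $B$ for some $\eta\in\widehat\sO[X]$. Enlarge $\Omega$ to contain $\widehat\sO$. The characters $\chi_\alpha$ with $\alpha\in\Lambda_i\cup\{0\}$ factor through $B$ and kill $h$. They send $x$ to the $r$ distinct roots $X_\alpha$ of $\pi$. Hence $\eta=\pi U$ with $U\in\widehat\sO[X]$. At the closed point $\pi=X^r$, and $h^2\ne0$ in $\bar B$ forces $U(0)\ne0$. So $U$ has an inverse $V$ modulo $\pi$, with $\deg V<r$. By Lagrange interpolation,
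$$a:=\sum_{\alpha\in\Lambda_i\cup\{0\}}\frac1{\eta'(X_\alpha)}=\sum_{\alpha\in\Lambda_i\cup\{0\}}\frac{V(X_\alpha)}{\pi'(X_\alpha)}$$
is the coefficient of $X^{r-1}$ in $V$. In particular $a\in\widehat\sO$.

For these $\alpha$, a function $G$ of type $(\alpha,d)$ satisfies $d\,G=G_h=\eta'(X_\alpha)\,\partial_tG$. So
$$\Delta=Q^d\prod_{\alpha\in\Lambda_i}G_\alpha$$
satisfies $\partial_t\Delta=d\,a\Delta$, and therefore $\Delta$ is a unit of $\widehat\sO$ times $\Delta|_{t=0}$. By Lemma \ref{hessian}, $Q$ divides $\Delta$. Thus $Q$ divides the series $\Delta|_{t=0}$, which is independent of $t$. But $Q|_{y'=0}$ is $t^\delta$ times a nonzero element of $\bF$. Uniqueness in Weierstrass division gives $\Delta|_{t=0}=0$. Hence one $G_\alpha$ vanishes, and so do its conjugates.
\end{proof}

\subsection{Odd classes and the main theorem}
\label{subsec:odd}

We now restore the odd classes and coordinates. Suppose that $\widetilde D_i$ has positive genus. By Corollary \ref{local}, the vector $x_i*hx_i=h(x_i*x_i)$ is the product of two odd classes, and odd classes lie in $K$. So (\ref{eqK}) gives, for $f\in S_d$,
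\begin{equation}\label{genus}
f_{\sigma,\,h(x_i*x_i)}=0\qquad(\sigma\in W).
\end{equation}
The vector $hx_i$ generates $W_i$, and $\chi_\alpha(x_i)\ne0$ for $\alpha\in\Lambda_i$. So $x_i*hx_i$ has a nonzero component along each of these $\sigma_\alpha$. Taking $\sigma=\sigma_\alpha$, we find that
\begin{equation}\label{irrational}
G_\alpha=0\quad\mbox{if $\alpha\in\Lambda_i$ and $D_i$ is irrational.}
\end{equation}

\begin{lemma}\label{odd}
If $f\in S_d$ vanishes when the odd coordinates are zero, then $f=0$.
\end{lemma}

\begin{proof}
Otherwise let $f^\circ$ be its part of lowest order $m\ge2$ in the odd coordinates. Below, products are evaluated with the odd coordinates set to zero. For odd classes $a,b$ and an even class $u$, the part of order $m-2$ in (\ref{eqK}) is
$$f^\circ_{hu,a,b}=d\,f^\circ_{a,u*b}.$$
Differentiate along $hu'$, where $u'$ is another even class. Since the product comes from a potential, $\partial_{hu'}(u*b)=\partial_u(hu'*b)=0$. We obtain
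$$f^\circ_{hu,hu',a,b}=d^2f^\circ_{a,u*u'*b}.$$
This identity is tensorial, so we may take $u=x_i$ and $u'=x_i*x_i$ with $D_i$ irrational. The left side then vanishes by (\ref{genus}). By Corollary \ref{local}(3), $x_i*$ acts on the odd classes over $D_i$ as it does on $H^1(\widetilde D_i)\otimes(W_i/\bC h^2)$, hence with nonzero determinant. So $f^\circ_{a,b}=0$ for all odd $a,b$, a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $\fX$ be a $\bP^2$-stack whose branch curve has $s$ irreducible components which are singular rational curves. Then $\sum_d\dim S'_d\le s$. Consequently $\Phi$ is determined among all solutions by the line invariant and at most $s$ further invariants.
\end{thm}

\begin{proof}
Choose one $\alpha\in\Lambda_i$ for each singular rational $D_i$. If these $s$ functions $G_\alpha$ vanish for some $f\in S'_d$, then all $G_\alpha$ vanish, by Lemma \ref{hessian}, Proposition \ref{smoothrational} and (\ref{irrational}). Then $f=0$ by Proposition \ref{even} and Lemma \ref{odd}. Each chosen $G_\alpha$ has type $(\alpha,d)$ and degree $2$. By Lemma \ref{type}, the linear map $f\mapsto G_\alpha$ is nonzero on $S'_d$ for at most one $d$, and there it has rank one. This proves the inequality. Lemma \ref{count} gives the rest.
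\end{proof}

\section{The sextic with ten nodes}
\label{sec:sextic}

\subsection{Preliminaries}

Let $D$ be an irreducible sextic with ten nodes. The double plane branched along $D$ has ten $A_1$ singularities, and we let $\fX$ be the quotient of its canonical smooth stack by the covering involution. Near a node, $\fX$ is the square root stack along the two branches.

\begin{thm}\label{sextic}
This $\fX$ has solutions $\Phi^{(c)}$, for $c\in\bC$, which agree with $\Phi$ modulo $q^6$ and are pairwise distinct modulo $q^7$. Two invariants determine $\Phi$ among all solutions, but no single invariant does.
\end{thm}

We split a rank $2$ summand off the quantum connection and replace it by the quantum connection of $\bP^1$ with an arbitrary parameter. The splitting, and the passage from a connection back to a potential, are known techniques; see \cite{HYZZ} and \cite[\S5.8]{Ir}. We prove the versions we need.

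A basis of $H$ consists of $\one,x,h,\nu_1,\ldots,\nu_{10},p,h^2$, where $p=hx/6$ and $\nu_l$ is the unit class of the sector of age $1$ at a node. Here $\kappa=0$. In a function satisfying (\ref{axioms}), a monomial with exponents $j$ and $l$ in the coordinates of $p$ and $h^2$ has coefficient proportional to $t^{2+j+2l}$. This exponent is always a nonnegative integer. So power series satisfying (\ref{axioms}) at the origin correspond bijectively to those at the point $x$ of the slice, where $t=1$. It is therefore enough to construct solutions near that point.

We drop the coordinate of $h$ and let $\partial_h=q\partial_q$. Let $R$ be the ring of power series in the other coordinates, centered at $x$. Corollary \ref{local}, Lemma \ref{deg0} applied near the nodes, and self-adjointness give the following products at this point.
$$x*x=3h+2\textstyle\sum\nu_l-\frac12x,\quad x*h=6p,\quad x*\nu_l=p-\nu_l,\quad x*p=\frac12h^2-\frac12p.$$
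So $x*$ is triangular, and its eigenvalues $0,-\frac12,-1$ have multiplicities $3,2,10$. The local factor for $-\frac12$ meets $W$, so it is $\bC[h]/(h^2)$. In this factor $p=-h/12$ and $\nu_l=-h/6$. Hence $x*(x+\frac12)=-h/3$, which gives
\begin{equation}\label{euler}
E=\tfrac12x=-\tfrac14+\tfrac13h.
\end{equation}

\subsection{A summand of rank two}

The module $M=H\otimes R[[q,z]]$ carries the flat connection $\nabla_u=\partial_u+z^{-1}u\star$, the flat pairing $P(a,b)=(a(-z),b(z))$, and the grading operator $\Gr=z\partial_z+E+\deg$. They satisfy
$$[\Gr,\nabla_u]=\nabla_{[E,u]},\qquad(z\partial_z+E+2)P(a,b)=P(\Gr\,a,b)+P(a,\Gr\,b).$$
The operator $\Gr-\nabla_E=z\partial_z+\deg-z^{-1}E\star$ commutes with $\nabla$. Split $E\star$ into the block of rank $2$ lifting the eigenvalue $-\frac14$ and a complementary block. Since $\ad(E\star)$ is invertible off the diagonal blocks, we can make $\Gr-\nabla_E$ block diagonal, order by order in $z$. This gives $M=M'\oplus M''$. The lowest term in $z$ of an off-diagonal block of $\nabla$ or $P$ would intertwine the two blocks of $E\star$, so it vanishes. Thus the splitting is orthogonal and is preserved by $\nabla$ and $\Gr$.

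\begin{lemma}\label{normalform}
$M'/qM'$ has a basis $e$, $e'=he$ such that
$$\nabla e=z^{-1}\bigl(\dd v_0+(\dd v_1+\dd q/q)h\bigr)e,\qquad\Gr\,e=\tfrac12e,$$
$P(e,e)=P(e',e')=0$, and $P(e,e')=P(e',e)\in\bC^*$. Here $v_0,v_1\in R$ satisfy $Ev_0-v_0\in\bC$ and $Ev_1=\frac13$.
\end{lemma}

\begin{proof}
On $M'/qM'$ the operator $h=z\nabla_h$ is nilpotent, self-adjoint and flat, and $[\Gr,h]=h$. It is nonzero at the closed point. So $M'/qM'$ is free of rank one over $R[[z]][h]/(h^2)$. The connection form of a generator $e$ is closed. Multiplying $e$ by a unit removes the part without a pole in $z$, and this gives the formula for $\nabla e$.

Write $\Gr\,e=\gamma e$. The commutation relation gives
$$\dd\gamma=z^{-1}\bigl(\dd(Ev_0-v_0)+h\,\dd(Ev_1)\bigr).$$
The left side has no pole in $z$, so both sides vanish. The constant $Ev_1$ is $\frac13$ by (\ref{euler}). The derivation $z\partial_z+h\,\partial/\partial h$ is invertible on the maximal ideal of $\bC[[z]][h]/(h^2)$. So after multiplying $e$ by a unit of this ring, we have $\gamma\in\bC$.

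By flatness, $P(e,e)$ and $P(e,e')$ lie in $\bC[[z]]$. They are eigenvectors of $z\partial_z$ with eigenvalues $2\gamma-2$ and $2\gamma-1$, or zero. Since $P(e',e')=0$ and $P$ is nondegenerate, $P(e,e')$ is a unit. Hence $\gamma=\frac12$, $P(e,e')$ is constant, and $P(e,e)=0$.
\end{proof}

Let $M'_c$ be the free $R[[q,z]]$-module on $e,e'$, with the same pairing and grading and with connection
$$\dd+z^{-1}\bigl(\dd v_0+(\dd v_1+\dd q/q)h_c\bigr),\qquad h_ce=e',\quad h_ce'=c\,q^6\exp(6v_1)\,e.$$
This connection is flat and preserves the pairing. It is compatible with $\Gr$ because $\exp(6v_1)$ has degree $2$. So $M_c=M'_c\oplus M''$ has the same structures as $M$, and $M_c/qM_c=M/qM$.

\subsection{Recovering a potential}

\begin{lemma}\label{framing}
The basis $T_a$ of $M/qM$ lifts to a basis of $M_c$ in which $\nabla_u=\partial_u+z^{-1}C_u$ with $C_u$ independent of $z$, and in which $\Gr$ and $P$ are given by the same formulas as on $M$.
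\end{lemma}

\begin{proof}
For $l\ge1$ let $\Theta_l=lz+\ad h$. Its inverse is the finite sum $\sum_j(-\ad h)^j/(lz)^{j+1}$. The change of basis $1+q^lY$ adds $\Theta_lY$ to the coefficient $C_{h,l}$ of $q^l$ in $C_h$. Take $-Y$ to be the part of $\Theta_l^{-1}C_{h,l}$ with nonnegative powers of $z$. The new coefficient is then independent of $z$. Doing this for $l=1,2,\ldots$ makes $C_h$ independent of $z$.

In the resulting basis write $\Gr=z\partial_z+E+\mu$ and $P(a,b)=(a(-z),\mathsf Pb(z))$. Compatibility with $\nabla_h$ says that, for constant $u$,
\begin{gather*}
zq\partial_qC_u+[C_h,C_u]=z\partial_uC_h,\qquad zq\partial_q\mu+[C_h,\mu]=(E-1)C_h,\\
zq\partial_q\mathsf P+C_h^*\mathsf P-\mathsf PC_h=0,
\end{gather*}
where $C_h^*$ is the adjoint. Let $Y$ be a power series in $z$. If $\Theta_lY$ has degree at most $1$ in $z$, then $Y$ is independent of $z$. If $\Theta_lY$ is independent of $z$, then $Y=0$. Induction on the power of $q$ now shows that $C_u$ is independent of $z$, and that $\mu$ and $\mathsf P$ are independent of $q$.
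\end{proof}

\begin{proof}[Proof of Theorem \ref{sextic}]
By Lemma \ref{framing}, the matrix one-form $C$ is closed, its components commute and are self-adjoint, and $\mathcal L_EC+[\deg,C]=C$. The closed form $C\one$ is congruent to $h\,\dd q/q+\sum_{T_a\ne h}T_a\,\dd y_a$ modulo $q$. Integrating it gives new coordinates $y_a+O(q)$ and $q(1+O(q))$ in which $C_u\one=u$. By homogeneity, $E$ has the same expression in the new coordinates.

Now $u\circ v=C_uv$ is commutative and associative with unit $\one$, and it equals $u*v$ modulo $q$. The tensor $(u\circ v,w)$ and its derivative are symmetric. So it has the potential $\Phi^{(c)}=\Phi_0+\sum q^d\Phi^{(c)}_d$, where $d^3\Phi^{(c)}_d$ is the coefficient of $q^d$ in $(h\circ h,h)$. After the coordinate of $h$ is restored, these coefficients satisfy (\ref{axioms}). Thus $\Phi^{(c)}$ is a solution.

The construction is independent of $c$ modulo $q^6$. The characteristic polynomial of $E\circ$ has a unique monic quadratic factor lifting $(X+\frac14)^2$. Its discriminant is $\frac49c\,q^6\exp(6v_1)+O(q^7)$ in either set of coordinates. So the $\Phi^{(c)}$ are distinct modulo $q^7$.

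Next we compare line invariants. For any solution $\Phi'$, the trace of the cube of multiplication by $h$ is $3q(\Phi'_1)_{h^2,h^2}+O(q^2)$. Our change of coordinates alters $C_h$ by $qC_u$ for some $u$. This does not change $\tr C_h^3$ modulo $q^2$, since $h^2C_u$ is nilpotent at $q=0$. The summands $M'$ and $M'_c$ contribute $O(q^2)$ to the trace, since $h^2=0$ on them at $q=0$. The summand $M''$ is common to $M$ and $M_c$. So $\Phi^{(c)}$ and $\Phi$ have the same line invariant.

The differences of the $\Phi^{(c)}$ show that $S'_6\ne0$. By Theorem \ref{main} all other $S'_d$ vanish, so $\Phi^{(c)}\equiv\Phi$ modulo $q^6$, and two invariants determine $\Phi$. An invariant of degree $1$ does not distinguish the $\Phi^{(c)}$. An invariant of degree $d>1$ is unchanged when $q$ is multiplied by a nontrivial $d$th root of unity, although the line invariant changes. So no single invariant determines $\Phi$.
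\end{proof}

\section{Recursions for root stacks of \boldmath $\bP^n$}
\label{sec:rec}

\subsection{Preliminaries}

From now on $n\ge2$ is arbitrary, $D$ has simple normal crossings, and $\fX$ is its root stack. Let $A\subset H$ be the \emph{ambient} subspace, spanned by the $h^lx^{\vec a}$. It is the subring of the Chen-Ruan ring generated by the $x_i$, and the pairing is nondegenerate on it. By Lefschetz theory it is also the subspace fixed by monodromy as the $D_i$ vary. By deformation invariance, an invariant vanishes if one insertion lies in $A^\perp$ and all others lie in $A$. So $\Phi|_A$ defines an associative product on $A$. We may therefore speak of solutions on $A$, and section \ref{sec:assoc} applies to them.

The next lemma is the reconstruction argument of \cite{KM}, with the $x_i$ in place of divisors. Let $J$ be the ideal of the slice in the ring of functions on $A$.

\begin{lemma}\label{KM}
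Let $V$ be $A$ or $H$. Let $f$ be a power series on $V$ with coefficients in $\bC[\epsilon]/(\epsilon^2)$, such that $\Phi_0+f$ defines an associative product $\circ$ with unit $\one$. If the functions $f_{u,v}$, for $u\in A$ and $v\in V$, vanish on the slice, then they vanish on $A$.
\end{lemma}

\begin{proof}
Restrict them to $A$, and suppose that they lie in $J^m$ with $m\ge1$. Then so do the $f_{x_i,u,v}$, and hence $x_i\circ u\equiv x_i*u$ modulo $J^m$ for $u\in A$. The $x_i$ generate $(A,*)$ by Nakayama's lemma, so $u'\circ u\equiv u'*u$ for all $u,u'\in A$. This says that $f_{u',u,v}\in J^m$. Therefore $f_{u,v}\in J^{m+1}$.
\end{proof}

\subsection{The recursion}

Let $C_i$ be the operator $x_i*$ on $A$ along the slice, as given by Lemma \ref{deg0}. Define $N_d\in\End(A)[t_1,\ldots,t_k]$ by $(N_du,v)=(\Phi_d)_{u,v}$ on the slice. Then $N_d\one=0$, and $N_d$ is homogeneous of degree $1-d\kappa$ when $\deg t_i=1-1/r_i$. Write $\partial_i=\partial/\partial t_i$. On the slice,
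$$h\star=h+\sum_dd\,q^dN_d,\qquad x_i\star=C_i+\sum_dq^d\partial_iN_d.$$
These operators commute, so
\begin{equation}\label{recursion}
[h,\partial_iN_d]-d\,[C_i,N_d]=\sum_{\substack{d_1+d_2=d\\d_1,d_2>0}}d_1[\partial_iN_{d_2},N_{d_1}]\qquad(1\le i\le k).
\end{equation}

\begin{prop}\label{kernel}
Let $N\in\End(A)[t_1,\ldots,t_k]$ be homogeneous of degree $1-d\kappa$, with $N\one=0$ and $[h,\partial_iN]=d\,[C_i,N]$ for all $i$. If $d>1$, then $N=0$. If $d=1$, then $N$ is a constant multiple of $N_1$.
\end{prop}

\begin{proof}
On $M=A[t_1,\ldots,t_k,z]$, with $\deg z=1$, consider the operators
$$Y_i=z\partial_i+C_i,\qquad\tau_i=t_i+r_iY_i^{r_i-1},\qquad\xi_i=\tau_iY_i-\delta_ih.$$
(The $\xi_i$ are modeled on the hypergeometric equations satisfied by the $I$-functions of \cite{FTY,TY2}.) We have $[Y_i,\tau_i]=z$, and all other commutators among $h$, the $Y_i$ and the $\tau_i$ vanish. Lemma \ref{deg0} gives $\xi_i\one=0$, and it gives $Y^{\vec a}\one=x^{\vec a}$ when all $a_i<r_i$.

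It follows that $M$ is spanned over $\bC[h,z]$ by the vectors $\tau^{\vec a}Y^{\vec b}\one$ with $\vec a,\vec b\ge0$. On such a vector $\xi_i$ acts as $(a_i-b_i)z$. So $M=\bigoplus_{\vec w\in\bZ^k}M_{\vec w}$, where $\xi_i=w_iz$ on $M_{\vec w}$. Since $\tau_i^lY_i^l$ is a polynomial in $\tau_iY_i$ and $z$, we have
$$M_{\vec w}=\bC[h,z]\,\tau^{\vec w}\one\qquad\mbox{for }\vec w\ge0.$$

Let $\phi=d\,(d\,z+\ad h)^{-1}N$, which is a polynomial in $z^{-1}$ of the form $N/z+O(z^{-2})$. By hypothesis,
$$(d\,z+\ad h)[Y_i,\phi]=d\,[Y_i,N]=(d\,z+\ad h)\partial_iN,$$
so $[Y_i,\phi]=\partial_iN$. Also $(h+d\,z)\phi-\phi h=d\,N$. Hence the induced map $\bar\phi:M\to M[z^{-1}]/M$ commutes with $t_i$ and $Y_i$, and it satisfies $\bar\phi h=(h+d\,z)\bar\phi$.

Put $\psi=z\phi(\one)$. It has degree $1-d\kappa$, and it involves only negative powers of $z$ because $N\one=0$. Applying $\bar\phi$ to $\xi_i\one=0$ and $h^{n+1}\one=0$ gives
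$$(\xi_i/z-d\delta_i)\psi\in M,\qquad(h+d\,z)^{n+1}\psi\in zM.$$
By the first relation, every weight component of $\psi$ lies in $M$, except possibly the component $\psi'$ of weight $\vec w=(d\delta_1,\ldots,d\delta_k)$. By the second,
$$(h+d\,z)^{n+1}\psi'=z\gamma\,\tau^{\vec w}\one$$
for some $\gamma\in\bC[h,z]$. Since $\tau^{\vec w}$ has degree $d(n+1-\kappa)$, we may take $\gamma$ homogeneous of degree $(n+1)(1-d)$. So $\psi'=0$ if $d>1$, and $\psi'$ lies in a fixed line if $d=1$.

If $\psi'=0$, then $\psi\in M$, and hence $\psi=0$. As $\one$ generates $M$, this gives $\bar\phi=0$ and so $N=0$. Thus the space of solutions $N$ is zero for $d>1$ and has dimension at most one for $d=1$. In the latter case it contains $N_1\ne0$.
\end{proof}

\begin{thm}\label{ambient}
$\Phi|_A$ is the only solution on $A$ with the correct line invariant. If $D$ is smooth, this remains true when the degree $0$ term is allowed to be $\Phi_0+f$, where $f$ is any series of order at least $4$ satisfying (\ref{axioms}) with $d=0$.
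\end{thm}

\begin{proof}
If $f\in S'_d$, its Hessian on the slice satisfies the hypotheses of Proposition \ref{kernel}, and so it vanishes. By Lemma \ref{KM}, applied to $\epsilon f$, we get $d^2f=f_{h,h}=0$. This proves the first claim.

Now let $D$ be smooth, and let $\circ$ be the product defined by $\Phi_0+f$. The Chen-Ruan powers $x^l$, for $0\le l\le nr$, form a basis of $A$. On the slice, homogeneity shows that $x\circ x^j-x^{j+1}$ is a combination of the $t^mx^{j+1-m(r-1)}$ with $m\ge1$. The class $\one$ does not occur, because $h^nx=0$. For $j\le r-1$ this leaves only $j=r-1$ and $m=1$. Since $x\circ$ commutes with $h$, it has the form (\ref{withc}). The computation of $c$ in Lemma \ref{deg0} used only the axioms and the line invariant, so $c=1$. Hence the Hessian of $f$ vanishes on the slice, and $f=0$ by Lemma \ref{KM}.
\end{proof}

For $n=r=2$ and $D$ smooth, $A$ is the five-dimensional space used in \cite{Ca}.

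\subsection{Primitive classes}

Here we expand in the primitive coordinates, as Hu \cite{Hu} does for complete intersections. The additional constraint for a root stack is that potentials have no pole at $t=0$. The case $n=2$ is covered by Theorem \ref{main}.

\begin{thm}\label{primitive}
Let $n\ge3$, and let $D$ be smooth of degree $\delta$ with $(n-1)\delta\ge2n+2$. For every $r$, $\Phi$ is the only solution on $H$ with the correct line invariant.
\end{thm}

\begin{proof}
The space $A^\perp$ is spanned by the $\gamma x^j$ with $\gamma$ primitive. Let $f\in S'_d$. We first repeat the proof of Proposition \ref{kernel} with $M=H[t,z]$. The new summand $A^\perp[t,z]$ is generated by the classes $\gamma x$. These are killed by $\tau$ and $h$, so the new summand has only negative weights. Hence again $\psi=0$, and $\bar\phi$ vanishes on $A[t,z]$. By Lemma \ref{KM}, $d\,f_v=f_{h,v}$ vanishes on $A$ for all $v$. Thus $f\in\sI^2$, where $\sI$ is the ideal of $A$ in $H$.

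Suppose that $f\ne0$, and let $f^\circ$ be its part of lowest order $m\ge2$ in the coordinates of $A^\perp$. The vectors tangent to $A$ along $A$ form a subalgebra for $*$. For $u,v$ in this subalgebra, (\ref{lin}) gives
\begin{equation}\label{leibniz}
f_{u*v,a,b}\equiv f_{v,u*a,b}+f_{u,a,v*b}\pmod{\sI^{m-1}}.
\end{equation}
Taking $u=h$ and $a,b\in A^\perp$ shows that $f_{a,v*b}\equiv f_{v*a,b}$. So along the slice, $f^\circ$ is a symmetric $m$-linear form on $A^\perp$ in which $x*$ can be moved from one argument to another. It is therefore determined by the functions $\Gamma=f^\circ_{a,b}$ with $a=\gamma x^j$ and $b=\gamma'x$, evaluated at the points $(t+\zeta)x$ with $\zeta$ primitive. These are polynomials in $t$, and they have order $m-2$ in $\zeta$.

At these points,
$$r\,x^{*r}=\delta h-(t+\zeta)x+O(\zeta^2).$$
Indeed, the linear term of $x^{*r}$ in $\zeta$ is $\sum_{l=0}^{r-1}x^{*(r-1-l)}*\partial_t(\zeta x*x^l)$, and by Lemma \ref{deg0} only $l=r-1$ contributes. Iterating (\ref{leibniz}) now gives
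$$(\delta d-t\partial_t-m+2)\Gamma=r\sum_{l=0}^{r-1}f^\circ_{x,a_l,b_l},\qquad a_l=x^{*l}*a,\quad b_l=x^{*(r-1-l)}*b,$$
where $a_l$ and $b_l$ are computed on the slice. Each $f^\circ_{a_l,b_l}$ equals $-t\Gamma/r$. Exactly $j+1$ of the $2r$ vectors $a_l,b_l$ are $t$ times a constant vector, and the others are constant. So the right side is $-r\partial_t(t\Gamma)+(j+1)\Gamma$, and
$$(r-1)\,t\partial_t\Gamma=(m+j-1-r-\delta d)\,\Gamma.$$
Suppose that $\Gamma\ne0$. The exponent of $t$ is nonnegative and $j\le r-1$, so $m\ge\delta d+2$. Comparing this exponent with the one required by $Ef=(3-n)f$ gives
$$m(n-3)=2(n-4)+2d(n+1-\delta).$$
Together these imply $d\bigl(2n+2-(n-1)\delta\bigr)\ge2$, contrary to our assumption. So the coefficients of $f^\circ$ lie in $J$.

If they lie in $J^l$, so do their derivatives along $x$. Since $x$ generates $A$, equation (\ref{leibniz}) gives the same for all derivatives along $A$. So the coefficients lie in $J^{l+1}$. Hence $f^\circ=0$, a contradiction.
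\end{proof}

\subsection{The algorithm}

\begin{algorithm}\label{algorithm}
The ambient genus $0$ invariants of the root stack of $\bP^n$ along a simple normal crossing divisor are computed as follows.
\begin{enumerate}
\item Write down the matrices $C_i$ from Lemma \ref{deg0}.
\item For $d=1,2,\ldots$, solve (\ref{recursion}) for a polynomial matrix $N_d$, homogeneous of degree $1-d\kappa$, with $N_d\one=0$. For $d=1$, require also that $(N_1h^n,h^n)=\prod t_i^{\delta_i}$. With step 1, this gives the Hessian of $\Phi|_A$ modulo $J$.
\item Given the Hessian modulo $J^m$, differentiate in $t_i$ to obtain $x_i\star$ modulo $J^m$. Express a basis of $A$ as $\star$-polynomials in the $x_i$ to obtain the whole product modulo $J^m$. Integrate to obtain the Hessian modulo $J^{m+1}$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Justification]
The $t_i$ have positive degree, so step 2 is a finite linear system for each $d$. The true invariants solve it, and the solution is unique by Proposition \ref{kernel}. Step 3 is possible because the $x_i$ generate $(A,\star)$ by Nakayama's lemma. An invariant of degree $d$ with $m$ insertions requires step 2 up to degree $d$, followed by at most $m$ passes through step 3 modulo $q^{d+1}$.
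\end{proof}

\end{document}
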